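\documentclass[letterpaper,twocolumn,prx,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nn}{\mathsf{n}}

\begin{document}

\title{Six Layers or No Bound at All: Classifying the Activations of Quantum Optical Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum optical neural networks alternate Gaussian optics with a non-Gaussian activation gate. Different activations, such as the Kerr gate and the cubic phase gate, are often treated as interchangeable. This article determines exactly which finite-energy activations make networks of bounded depth universal. We call a gate polynomial if the mean output fields of the gate and of its inverse are polynomials in the amplitude of a coherent input. For every gate that is not polynomial, including every non-Gaussian Kerr gate, six hidden layers of the gate and its inverse approximate any bosonic channel. For every polynomial gate, including the cubic phase gate, no fixed depth suffices even to prepare a single photon, a cat state or a finite-energy GKP state, or to apply a nonlinear sign gate, with arbitrarily small error. This remains true with unlimited ancillas and squeezing. The obstruction rests on a fourth-moment inequality that is independent of the number of modes, and it also gives a tight depth bound. Together these results form a quantum optical counterpart of the classical theorem that shallow networks are universal precisely when their activation is not a polynomial.
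\end{abstract}

\maketitle

\section{Introduction}

Light is an attractive carrier for quantum machine learning, because interferometers, squeezers and displacements provide a programmable linear layer. A quantum optical neural network (QONN) alternates such layers with a nonlinear gate, which plays the part of the activation function~\cite{Killoran,Steinbrecher}. The nonlinear gate is the hardest element to build. It is therefore important to know which nonlinearity to choose and how many layers of it a task requires.

In their survey of this field, Yu \emph{et al.}~\cite{Yu} propose that non-Gaussian operations unify continuous-variable (CV) networks with discrete-variable (DV) networks such as that of Ref.~\cite{Farhi}. They list both the Kerr gate and the cubic phase gate as candidates for the nonlinear stage. Their argument is qualitative, and does not address whether the choice affects what a network can do.

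The existing theory of optical universality allows the depth to grow with the target and the accuracy. This applies to the commutator method of Lloyd and Braunstein~\cite{LB}, to universality at fixed photon number~\cite{OZ}, and to rigorous synthesis with polynomial Hamiltonians~\cite{Arzani}. It also applies to the recent Solovay--Kitaev theorem for linear optics and Kerr gates~\cite{RudolphSK}. Kerr and cubic gates can approximate each other~\cite{Sefi,Yanagimoto}, although they differ in how fast they increase energy~\cite{RudolphEnergy}. Other recent work determines worst-case non-Gaussian gate counts~\cite{Wei} and bounds the depth of cat-state preparation with one oscillator and one qubit~\cite{Zhou}. For qubits, Nehoran, Slote and Yuen~\cite{NSY} showed that every unitary has constant depth, given unbounded fan-out and exponentially many ancillas. It is natural to ask whether a given optical activation can trade depth for width in the same way.

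For classical networks the answer is the theorem of Leshno, Lin, Pinkus and Schocken~\cite{Leshno}. One hidden layer with a continuous activation approximates all continuous functions on compact sets if and only if the activation is not a polynomial. Neither direction carries over directly. A quantum network must leave no record of its input in the hidden modes. Moreover, a polynomial formula for mean values does not by itself restrict quantum states, because very rare outcomes can change a mean.

In this article, we overcome both difficulties and classify all finite-energy activations. Section~\ref{sec:model} defines the networks and states the classification. Section~\ref{sec:universal} constructs universal networks with six hidden layers, and Sec.~\ref{sec:limits} proves the limits of polynomial activations. We then discuss applications and open questions.

\section{Quantum optical neural networks}\label{sec:model}

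\subsection{Basic concepts}

We use $[q,p]=i$ and $a=(q+ip)/\sqrt2$. We write $N$ for the total photon number, $\Omega$ for the vacuum and $|\alpha\rangle$ for a coherent state. A quadrature is a real linear combination of the $q_j$ and $p_j$. An operator is called a polynomial if it is a polynomial in the $q_j$ and $p_j$, and $\ad_X(Y)=[X,Y]$.

\begin{definition}[Activation]
An activation is a single-mode unitary $\Phi$ such that the mean photon numbers of $\Phi|\alpha\rangle$ and $\Phi^\dagger|\alpha\rangle$ are bounded on bounded sets of $\alpha$. Its response is
\begin{equation}
\sigma_\Phi(\alpha)=\langle\alpha|\Phi^\dagger a\Phi|\alpha\rangle .
\end{equation}
It is \emph{polynomial of degree $d$} if $\sigma_\Phi$ and $\sigma_{\Phi^\dagger}$ are both polynomials in $\operatorname{Re}\alpha$ and $\operatorname{Im}\alpha$, with $d$ the larger of their degrees.
\end{definition}

\begin{definition}[Network]
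A network of depth $L$ appends finitely many vacuum ancillas to its input, applies
\begin{equation}
W=G_LV_LG_{L-1}\cdots G_1V_1G_0 ,
\end{equation}
and discards all but the output modes. Each $G_l$ is a Gaussian unitary. Each hidden layer $V_l$ applies $\Phi$, $\Phi^\dagger$ or the identity to each mode. The width is the total number of modes.
\end{definition}

This is the architecture of Refs.~\cite{Killoran,Yu}, with the strength of each nonlinear gate restricted to zero or plus or minus a fixed value. Width and squeezing are unrestricted. Homodyne detection with linear feedforward is included, since it can be replaced by a Gaussian unitary.

\begin{lemma}\label{lem:poly}
(a) The response of an activation is real analytic.

(b) Let $\Phi$ be polynomial of degree $d$, let $W$ have depth $L$, and put $D=d^L$. Then $W$ and $W^\dagger$ preserve the Schwartz space. For every quadrature $r$, the operator $X=W^\dagger rW$ is a polynomial of degree at most $D$ on that space, and
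\begin{equation}\label{eq:nil}
\ad_X^{\,jD+1}(Y)=0
\end{equation}
for every polynomial $Y$ of degree at most $j$.
\end{lemma}

\begin{proof}
Let $r$ be $q$ or $p$, and put $v(\alpha)=\Phi e^{\alpha a^\dagger}\Omega$. The function $rv(\alpha)$ is locally bounded, and its inner product with each vector in the domain of $r$ is entire. Hence $rv(\alpha)$ is entire, and $\langle v(\beta)|rv(\alpha)\rangle$ is entire in $(\bar\beta,\alpha)$. This gives (a).

For (b), choose the normally ordered polynomial $P$, of degree at most $d$, with $\langle\alpha|P|\alpha\rangle=\langle\alpha|\Phi^\dagger r\Phi|\alpha\rangle$. An entire function of $(\bar\beta,\alpha)$ is determined by its values at $\beta=\alpha$, so $r\Phi|\alpha\rangle=\Phi P|\alpha\rangle$. In any number of modes, the coherent states span a dense subspace of the Schwartz space. As $r$ is closed, $r\Phi\psi=\Phi P\psi$ for all Schwartz vectors $\psi$. Iterating shows that $\Phi\psi$ is a Schwartz vector. The same holds for $\Phi^\dagger$.

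Thus conjugation by a hidden layer, in either direction, multiplies degrees by at most $d$. Gaussian layers preserve degrees. Finally, $WYW^\dagger$ has degree at most $jD$ and each commutator with $r$ lowers the degree, which gives Eq.~\eqref{eq:nil}.
\end{proof}

\subsection{Examples of activations}

\emph{Gaussian gates.} ---
These are exactly the activations of degree one. Indeed, such a gate acts affinely on $q$ and $p$ by Lemma~\ref{lem:poly}, and this action determines it up to a phase.

\vspace{0.5em}
\emph{Cubic phase gate.} ---
The gate $e^{i\gamma q^3}$ with $\gamma\ne0$ sends $p$ to $p+3\gamma q^2$, so it is polynomial of degree two. Every finite product of Gaussian gates and polynomial phase gates is also polynomial.

\vspace{0.5em}
\emph{Kerr gate.} ---
The gate $e^{i\chi N^2}$ sends $a$ to $e^{i\chi(2N+1)}a$. Its response is
\begin{equation}\label{eq:kerr}
\sigma(\alpha)=\alpha e^{i\chi}\exp\!\big[(e^{2i\chi}-1)|\alpha|^2\big],
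\end{equation}
which is not a polynomial unless $\chi\in\pi\mathbb Z$. More generally, a gate that conserves photon number has $|\sigma(\alpha)|\le|\alpha|$, as does its inverse. It is therefore either Gaussian or non-polynomial.

\subsection{The classification}

\begin{theorem}\label{thm:main}
For any activation $\Phi$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $\Phi$ is not polynomial.
\item[(ii)] For every channel $\mathcal E$ between finitely many modes, every $\bar E<\infty$ and every $\varepsilon>0$, some network $\mathcal N$ of depth six satisfies
\begin{equation}
\tfrac12\big\|[(\mathcal N-\mathcal E)\otimes\mathrm{id}](\rho)\big\|_1\le\varepsilon
\end{equation}
for all states $\rho$ with input mean photon number at most $\bar E$.
\item[(iii)] For some fixed $L$, networks of depth $L$ prepare a single photon from the vacuum with arbitrarily small error in trace distance.
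\item[(iv)] For some fixed $L$, networks of depth $L$ implement the nonlinear sign gate~\cite{KLM} $\operatorname{diag}(1,1,-1)$ on the span of $|0\rangle,|1\rangle,|2\rangle$ with arbitrarily small error in trace distance.
\end{enumerate}
\end{theorem}

Statement (ii) contains (iii) and (iv). We prove that (i) implies (ii) in Sec.~\ref{sec:universal}. Theorem~\ref{thm:gauss} shows that (iii) and (iv) both fail for polynomial activations.

\section{Realizing universal networks with optics}\label{sec:universal}

A phase gate is a unitary $e^{iF(q_1,\dots,q_n)}$ with $F$ real and measurable. We first obtain any phase gate from two hidden layers, and then any channel from three phase gates.

\subsection{Phase gates from weak kicks}

We say that depth $L$ \emph{reaches} a unitary $U$ if networks of depth $L$ make $\|W(\psi\otimes\Omega)-U\psi\otimes\Omega\|$ arbitrarily small, uniformly on any given compact set of vectors $\psi$. Depths add under composition, and strong limits of gates reached at depth $L$ are reached at depth $L$.

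The next proof uses the ridge-function argument of Ref.~\cite{Leshno}. Accumulating a nonlinear phase from weak interactions with an ancilla is also the idea behind Ref.~\cite{Park}, where the interactions are sequential.

\begin{lemma}\label{lem:kick}
If $\Phi$ is not polynomial, depth two reaches every phase gate. If $\Phi$ is polynomial of degree $d\ge2$, depth two reaches every phase gate for which $F$ is a polynomial of degree at most three.
\end{lemma}

\begin{proof}
Exchanging $\Phi$ and $\Phi^\dagger$ if necessary, choose $r\in\{q,p\}$ such that $h(\alpha)=\langle\alpha|\Phi^\dagger r\Phi|\alpha\rangle$ is non-polynomial in the first case and has degree $d$ in the second. Consider
\begin{equation}\label{eq:ridge}
F(x)=\sum_{l=1}^{J}c_l(x)\,h\big(\alpha_l(x)\big),\qquad x\in\mathbb R^n,
\end{equation}
where the $c_l$ are real affine functions and the $\alpha_l$ are complex affine functions.

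For each $l$, take $T$ vacuum ancillas and apply the following steps to all of them in parallel: displace by $\alpha_l(\mathbf q)$, apply $\Phi$, apply $e^{ic_l(\mathbf q)r/T}$, apply $\Phi^\dagger$, and undo the displacement. Here $\mathbf q$ is the position of the system and $r$ acts on the ancilla. The controlled displacements have quadratic generators, so the network has depth two.

When the system is at position $x$, the amplitude for all ancillas to return to the vacuum is
\begin{equation}
A_T(x)=\prod_l\langle\alpha_l(x)|\Phi^\dagger e^{ic_l(x)r/T}\Phi|\alpha_l(x)\rangle^T .
\end{equation}
Each matrix element equals $1+ic_lh(\alpha_l)/T+O(T^{-2})$, so $A_T(x)\to e^{iF(x)}$. The squared error on a unit vector $\psi$ is
\begin{equation}
2-2\operatorname{Re}\int|\psi(x)|^2e^{-iF(x)}A_T(x)\,dx .
\end{equation}
It tends to zero by dominated convergence. Since the maps involved are isometries, the convergence is uniform on compact sets.

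If $h$ is not a polynomial of degree below $j$, some directional derivative $\partial_\zeta^jh(\alpha_0)$ is nonzero. For a real linear form $\ell$, finite differences in $t$ of $h(\alpha_0+t\zeta\ell(x))$ converge locally uniformly to $\ell(x)^j\partial_\zeta^jh(\alpha_0)$. The powers $\ell^j$ span the homogeneous polynomials of degree $j$.

In the first case all $j$ are available, so functions of the form~\eqref{eq:ridge} approximate every polynomial locally uniformly. Every measurable $F$ is an almost-everywhere limit of polynomials, which gives strong convergence of the gates. In the second case $j=0,1,2$ are available, and the factors $c_l(x)$ supply the third degree.
\end{proof}

\subsection{Reshaping several wave functions at once}

Regard $K$ wave functions on $M$ modes as one function $f\in L^2(\mathbb R^M;\mathbb C^K)$, on which gates act componentwise. Let $\mathbb P$ be the projective space of $\mathbb C^K$, with distance $\vartheta([v],[v'])=\min_\theta|e^{i\theta}v-v'|$ for unit vectors $v,v'$. Define the \emph{direction measure} $\mu_f$ on $\mathbb P$ by
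\begin{equation}
\int u\,d\mu_f=\int|f(x)|^2\,u([f(x)])\,dx .
\end{equation}
For Lipschitz $u$, the function $|v|^2u([v])$ changes by at most $C_u|v-v'|(|v|+|v'|)$ between $v$ and $v'$. Hence, independently of $M$,
\begin{equation}\label{eq:cont}
\Big|\int u\,d(\mu_f-\mu_g)\Big|\le C_u\|f-g\|\,(\|f\|+\|g\|).
\end{equation}
For measures of equal mass, let $\dist(\mu,\mu')^2$ be the minimum of $\int\vartheta^2d\pi$ over their couplings $\pi$. As $\mathbb P$ is compact, this Wasserstein distance metrizes weak convergence.

The next lemma applies the optical coordinate transformations of Bryngdahl~\cite{Bryngdahl} piece by piece.

\begin{lemma}\label{lem:transport}
Let $\|f\|=\|g\|$ and $\varepsilon>0$. There are two phase gates and a Gaussian unitary $G$ such that
\begin{equation}
\|e^{iF_2}Ge^{iF_1}f-g\|\le\dist(\mu_f,\mu_g)+\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:cont}, we may assume that $f$ takes constant values $f_i$ on finitely many disjoint boxes $A_i$ and vanishes elsewhere. Likewise, $g$ takes values $g_j$ on boxes $B_j$. An optimal coupling assigns a mass $\pi_{ij}$ to each pair of boxes. Cut $A_i$ into slabs $A_{ij}$ on which $|f|^2$ has integral $\pi_{ij}$, and cut $B_j$ into corresponding slabs $B_{ij}$.

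A map $x_l\mapsto s_lx_l+t_l$, with all $s_l>0$, carries $A_{ij}$ onto $B_{ij}$. On $A_{ij}$ put $F_1=\lambda\sum_l(s_lx_l^2/2+t_lx_l)$. Let $G$ be the Fourier transform with kernel $(\lambda/2\pi)^{M/2}e^{-i\lambda y\cdot x}$. Completing the square gives, in each coordinate,
\begin{multline}
G\big[e^{i\lambda(sx^2/2+tx)}u\big](y)=\\
\frac{e^{i\pi/4}}{\sqrt s}\,e^{-i\lambda(y-t)^2/(2s)}\big(e^{-ip^2/(2\lambda s)}u\big)\Big(\frac{y-t}{s}\Big).
\end{multline}
The operator $e^{-ip^2/(2\lambda s)}$ tends strongly to the identity as $\lambda\to\infty$. Up to a vanishing error, the normalized indicator of $A_{ij}$ is thus mapped to that of $B_{ij}$ times a known phase function.

The $B_{ij}$ are disjoint. We can therefore choose $F_2$ to cancel each of these phase functions and to add the constant phase that best aligns $f_i$ with $g_j$. The squared error then tends to $\sum_{ij}\pi_{ij}\vartheta([f_i],[g_j])^2$.
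\end{proof}

It remains to make the direction measures of the input and the target agree. We use the Gaussian statistics of speckle~\cite{Goodman}, with the diffuser stored in an ancilla state.

\begin{lemma}\label{lem:speckle}
Let $\psi,\phi\in L^2(\mathbb R^n;\mathbb C^K)$ each have orthonormal components that are continuous and compactly supported. For every $\varepsilon>0$, there are a Gaussian unitary $G$ and a state $\eta$, obtained from a Gaussian state by one phase gate, such that
\begin{equation}
\dist\big(\mu_{G(\psi\otimes\eta)},\mu_{G(\phi\otimes\eta)}\big)\le\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Let the supports lie in $[-R,R]^n$. For an integer $B\ge4$, divide $\mathbb R^n$ into cells $\delta j+[0,\delta)^n$, with $j\in\mathbb Z^n$ and $\delta=4R/B$. Let $c(w)$ be the index, modulo $B$, of the cell containing $w$. The cells that meet any one translate of $[-R,R]^n$ have distinct labels $c$.

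Take $n$ ancillas with position $w$, in a wide normalized Gaussian $\beta(w)$. Take $B^n$ further ancillas with positions $s=(s_c)$, in the vacuum $\Gamma(s)$. Let $\omega(s_c)=e^{2\pi i\mathsf F(s_c)}$, where $\mathsf F$ is the distribution function of the vacuum position. Under $\Gamma^2$, the $\omega(s_c)$ are independent uniform phases. Define
\begin{align}
\eta(w,s)&=\beta(w)\,\Gamma(s)\,\omega(s_{c(w)}),\\
(Gu)(\xi,w,s)&=(2\pi)^{-n/2}\!\int e^{-i\xi\cdot y}u(y,w+y,s)\,dy .
\end{align}
The map $G$ is a shear followed by a Fourier transform, so it is Gaussian.

We make two replacements in $G(\psi\otimes\eta)$. First, we replace $\beta(w+y)$ by $\beta(w)$. The $L^2$ error vanishes as $\beta$ widens, uniformly in $B$. Second, we replace $\psi$ by its cell averages on the grid shifted by $-w$. By uniform continuity, this error vanishes as $B\to\infty$, uniformly in $w$. The result is
\begin{equation}\label{eq:speckle}
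\beta(w)\Gamma(s)\hat b(\xi)\sum_jv_j(w)\,e^{-i\xi\cdot(\delta j-w)}\,\omega(s_{j\bmod B}).
\end{equation}
Here $b$ is the normalized indicator of $[0,\delta)^n$, $\hat b$ is its Fourier transform, and $v_j(w)=\int b(y+w-\delta j)\psi(y)\,dy$.

For fixed $\xi$ and $w$, the sum in Eq.~\eqref{eq:speckle} is distributed as $Z_w=\sum_jv_j(w)\omega_j$, with independent uniform phases $\omega_j$. The integral of $u$ against the direction measure of~\eqref{eq:speckle} is therefore
\begin{equation}
\int|\beta(w)|^2\,\mathbb E\big[|Z_w|^2u([Z_w])\big]\,dw .
\end{equation}
As $B\to\infty$, we have $\sum_jv_jv_j^\dagger\to I$ and $\max_j|v_j|\to0$, uniformly in $w$. By Lindeberg's theorem, $Z_w$ tends in distribution to a standard complex Gaussian vector, again uniformly in $w$. Its fourth moments stay bounded.

Together with Eq.~\eqref{eq:cont}, this shows that $\mu_{G(\psi\otimes\eta)}$ tends to $K$ times the unitarily invariant probability measure on $\mathbb P$. The same argument gives the same limit for $\phi$.
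\end{proof}

\begin{proof}[Proof that (i) implies (ii)]
Choose a Stinespring isometry for $\mathcal E$, with one mode as its environment. Add vacuum modes so that its input and output have the same number of modes. Let $\psi$ list the input Fock states with at most $k$ photons, and let $\phi$ list their images. Up to an arbitrarily small error, both lists can be replaced by continuous, compactly supported orthonormal families.

Choose $\eta$ and $G$ by Lemma~\ref{lem:speckle}. Lemma~\ref{lem:transport} gives a circuit $S$ with two phase gates that maps $G(\psi\otimes\eta)$ close to $G(\phi\otimes\eta)$. Preparing $\eta$ and applying $G^\dagger SG$ thus maps $\psi\otimes\Omega$ as close as desired to $\phi\otimes\eta$. This uses three phase gates, which are reached by six hidden layers according to Lemma~\ref{lem:kick}.

The error bounds the Hilbert--Schmidt distance, and hence the operator distance, between the two isometries on the span of $\psi$. An input with mean photon number at most $\bar E$ has weight at most $\bar E/k$ outside this span. We take $k$ large and discard the ancillas and the environment.
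\end{proof}

\section{Limits of polynomial activations}\label{sec:limits}

Throughout this section, $\Phi$ is polynomial of degree $d$, $D=d^L$, and $X=W^\dagger rW$ for a quadrature $r$. We write $\langle\cdot\rangle$ for the vacuum expectation. Coherent inputs are covered by absorbing a displacement into $G_0$. Let $\Pi_k$ project onto at most $k$ photons in all modes together, and put $\|Z\|_k=\|Z\Pi_k\|$.

\subsection{A fourth-moment inequality}

For polynomials of bounded degree in Gaussian random variables, hypercontractivity bounds the fourth moment in terms of the second~\cite{Janson}. The analogous statement for polynomials in quadratures is false. For instance, $a^\dagger a+t(a+a^\dagger)$ has second moment $t^2$ and fourth moment $t^2+3t^4$. The inequality is restored by Eq.~\eqref{eq:nil}, a nilpotency property familiar from Dixmier's study of the Weyl algebra~\cite{Dixmier}.

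\begin{lemma}\label{lem:moment}
Let $\kappa_D=(3D)^{12D^3}$. For every width,
\begin{align}
\|X\|_k&\le[18D(k+1)]^{D/2}\sqrt{\kappa_D}\,\|X\Omega\|,\label{eq:growth}\\
\langle X^4\rangle&\le\kappa_D\langle X^2\rangle^2.\label{eq:fourth}
\end{align}
\end{lemma}

\begin{proof}
Put $\Lambda=\|X\|_D$. In normal order, $X=\sum_{i+j\le D}X_{ij}$, where $X_{ij}$ has $i$ creation and $j$ annihilation operators. On the $l$-photon sector, $l\ge j$, it acts as
\begin{equation}
\frac{\sqrt{l!\,(l-j+i)!}}{(l-j)!}\;\mathsf S\,(x_{ij}\otimes I),
\end{equation}
where $x_{ij}$ is its symmetric coefficient tensor and $\mathsf S$ is symmetrization. Let $\lambda_{ij}=\sqrt{i!j!}\,\|x_{ij}\|$ be its norm on the $j$-photon sector. Its norm on the $l$-photon sector is then at most
\begin{equation}\label{eq:sector}
\left[\binom lj\binom{l-j+i}{i}\right]^{1/2}\lambda_{ij}.
\end{equation}

The block of $X$ from $j$ to $i$ photons is $\sum_{t\ge0}X_{i-t,j-t}$ and has norm at most $\Lambda$. By Eq.~\eqref{eq:sector} and $\sqrt{ij}\le D/2$,
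\begin{equation}
\lambda_{ij}\le\Lambda+\sum_{t=1}^{\min(i,j)}\frac{(D/2)^t}{t!}\lambda_{i-t,j-t}.
\end{equation}
Since $e^{1/4}-1<1/2$, induction gives $\lambda_{ij}\le(2D)^{\min(i,j)}\Lambda$. There are at most $3^D$ pairs $(i,j)$, so Eq.~\eqref{eq:sector} yields
\begin{equation}\label{eq:number}
\|X\|_k\le[18D(k+1)]^{D/2}\Lambda .
\end{equation}

Choose a unit vector $v$ with at most $D$ photons and $\|Xv\|=\Lambda$. Write $v=Y\Omega$, where $Y$ is a polynomial of degree at most $D$ in creation operators. Equation~\eqref{eq:sector} gives $\|Y\|_k\le(D+1)(k+1)^{D/2}$. With $m=D^2+1$, Eq.~\eqref{eq:nil} implies
\begin{equation}
X^mv=-\sum_{t=1}^m(-1)^t\binom mtX^{m-t}\,Y\,X^{t-1}(X\Omega).
\end{equation}
Every operator on the right acts on a vector with at most $mD\le3D^3-1$ photons. On such vectors, $X$ has norm at most $B\Lambda$ and $Y$ has norm at most $B$, where $B=(3D)^{2D}$.

Since $X$ is self-adjoint, Jensen's inequality gives
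\begin{equation}
\Lambda^m=\|Xv\|^m\le\|X^mv\|\le(2B)^m\Lambda^{m-1}\|X\Omega\|.
\end{equation}
Hence $\Lambda\le(2B)^m\|X\Omega\|\le\sqrt{\kappa_D}\|X\Omega\|$, and Eq.~\eqref{eq:growth} follows from Eq.~\eqref{eq:number}. Finally, $X\Omega$ has at most $D$ photons, so $\|X^2\Omega\|\le\Lambda\|X\Omega\|$. This gives Eq.~\eqref{eq:fourth}.
\end{proof}

\subsection{An error floor at every width}

Consider a single-mode channel $\mathcal E$ and coherent inputs with $|\alpha|\le1$. Suppose that the second moments of $q$ and $p$ at its output are at most $E$. Let $\sigma_{\mathcal E}(\alpha)=\Tr[a\,\mathcal E(|\alpha\rangle\langle\alpha|)]$. Let $\Delta_D$ be the uniform distance on the unit disk from $\sigma_{\mathcal E}$ to the polynomials of degree at most $D$ in $\operatorname{Re}\alpha,\operatorname{Im}\alpha$.

\begin{theorem}\label{thm:floor}
If a network of depth $L$ approximates $\mathcal E$ on these inputs within trace distance $\varepsilon$, then
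\begin{equation}
\varepsilon\ge\min\Big\{\frac1{4\kappa_D},\ \frac{\Delta_D^2}{9E}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Assume $\varepsilon\kappa_D\le1/4$. Fix $\alpha$ and $r\in\{q,p\}$. Let $\mu$ and $\mu'$ be the distributions of $r$ at the outputs of the network and of $\mathcal E$. The positive part $(\mu-\mu')_+$ has mass at most $\varepsilon$ and is dominated by $\mu$. By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:fourth},
\begin{equation}\label{eq:second}
\langle X^2\rangle\le E+\sqrt{\varepsilon\langle X^4\rangle}\le E+\tfrac12\langle X^2\rangle .
\end{equation}
Thus $\langle X^2\rangle\le2E$. Applying Cauchy--Schwarz to both parts of $\mu-\mu'$ shows that the two means differ by at most $\sqrt{2E\varepsilon}+\sqrt{E\varepsilon}\le3\sqrt{E\varepsilon}$. The response of the network is a polynomial of degree at most $D$ by Lemma~\ref{lem:poly}. Therefore $\Delta_D\le3\sqrt{E\varepsilon}$.
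\end{proof}

\begin{corollary}\label{cor:loglog}
Fix a polynomial activation with $d\ge2$, and require trace distance $\varepsilon$ on coherent inputs with $|\alpha|\le1$. As $\varepsilon\to0$, the least depth needed for $e^{i\cos q}$ is $\Theta(\log\log(1/\varepsilon))$. Every non-Gaussian Kerr gate needs depth $\Omega(\log\log(1/\varepsilon))$.
\end{corollary}

\begin{proof}
Restrict the response to real $\alpha\in[-1,1]$. Each Chebyshev coefficient of index above $D$ has modulus at most $2\Delta_D$. The response of $e^{i\cos q}$ is $\alpha-ie^{-1/4}\sin(\sqrt2\alpha)/\sqrt2$. For $j\ge1$, its coefficient of index $2j+1$ has modulus $\sqrt2e^{-1/4}|J_{2j+1}(\sqrt2)|$. For Eq.~\eqref{eq:kerr}, the coefficient is $e^{i\chi+z}[I_j(z)+I_{j+1}(z)]$ with $z=(e^{2i\chi}-1)/2\ne0$.

Both Bessel functions $J_j(z)$ and $I_j(z)$ are asymptotic to $(z/2)^j/j!$ at large order. So $\Delta_D\ge e^{-O(D\log D)}$ in both cases. Theorem~\ref{thm:floor} gives $\varepsilon\ge e^{-O(D^3\log D)}$ with $D=d^L$, which proves the lower bounds.

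For the upper bound, let $P$ be the Taylor polynomial of $\cos$ of degree below $J$. Then
\begin{equation}
\big\|(e^{i\cos q}-e^{iP(q)})|\alpha\rangle\big\|\le\frac{\|q^J|\alpha\rangle\|}{J!}\le\Big(\frac{C}{\sqrt J}\Big)^J
\end{equation}
for a constant $C$, so some power of two $J=O(\log(1/\varepsilon))$ suffices. Let $y_1=q$, and take ancillas whose positions $y_2,\dots,y_J$ are squeezed near zero. At stage $i$, add $y_{\lfloor l/2\rfloor}y_{\lceil l/2\rceil}$ to $y_l$ for all $2^{i-1}<l\le2^i$. Up to Fourier transforms, each stage is one phase gate of degree three, reached at depth two by Lemma~\ref{lem:kick}.

After $\log_2J$ stages, apply the linear phase in $y_1,\dots,y_J$ given by the coefficients of $P$, and undo the stages. The circuit is a polynomial phase gate which equals $e^{iP(q)}$, up to a constant phase, when the initial ancilla positions are zero. By dominated convergence, its error vanishes as the squeezing grows. The depth is $4\log_2J$.
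\end{proof}

\subsection{States and gates that are out of reach}

Theorem~\ref{thm:floor} concerns the dependence of the output on a continuous input. We now exclude individual states and gates on a few photons. The result resembles the theorem of Marcinkiewicz~\cite{Marcinkiewicz} in forcing a distribution to be Gaussian, although its hypothesis and proof are different.

\begin{theorem}\label{thm:gauss}
Fix a polynomial activation and a depth $L$, and allow the width to grow without bound.

(a) Suppose that the outputs of networks with vacuum input converge in trace norm to a state $\rho$ with $\Tr(\rho e^{sN})<\infty$ for some $s>0$. Then $\rho$ is Gaussian.

(b) If $\varphi\notin2\pi\mathbb Z$, the gate $\operatorname{diag}(1,1,e^{i\varphi})$ on the span of $|0\rangle,|1\rangle,|2\rangle$ cannot be implemented with arbitrarily small error.
\end{theorem}

The moment condition in (a) holds for Fock states, for cat states, and for GKP states~\cite{GKP} damped by $e^{-\beta N}$ with $\beta>0$.

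\begin{proof}
Take a sequence of networks as in (a) and an output quadrature $r$. We suppress the sequence index and put $\nn_k(Z)=\limsup\|Z\|_k$. We call $Z$ \emph{null} if $\nn_k(Z)=0$ for all $k$. Constants $C$ may change from line to line and may depend on $D$, $\rho$ and $r$, but not on $k$ or on the network.

By the argument of Eq.~\eqref{eq:second}, $\langle X^2\rangle$ stays bounded. Lemma~\ref{lem:moment} then gives $\nn_k(X)\le C(k+1)^{D/2}$. Every vacuum moment of $X$ is therefore bounded along the sequence, and so converges to the corresponding moment of $r$ in $\rho$. Since $\Tr(\rho r^{2t})\le C^t\Tr[\rho(N+t)^t]$, the hypothesis on $\rho$ gives
\begin{equation}\label{eq:subg}
\lim\|X^t\Omega\|\le(C\sqrt t)^t\qquad(t\ge1).
\end{equation}

\vspace{0.5em}
\emph{Step 1: $X$ grows like a linear field.} ---
We claim that
\begin{equation}\label{eq:sqrt}
\nn_k(X)\le C\sqrt k\qquad(k\ge1).
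\end{equation}
Let $v=Y\Omega$ be a unit vector with at most $k$ photons, where $Y$ is a polynomial of degree at most $k$ in creation operators. Put $m=kD+1$ and
\begin{equation}
u_t=X^{2m-t}\,Y\,X^t\Omega,\qquad0\le t\le2m .
\end{equation}
By Eq.~\eqref{eq:nil}, the $m$th differences of this sequence vanish. Thus $u_t$ is a vector-valued polynomial in $t$ of degree below $m$.

Extrapolate from $t=m,\dots,2m-1$ to $t=0$. The Lagrange coefficient of $u_{m+j}$ has modulus at most $\binom{2m-1}{m}\binom{m-1}{j}$, and these bounds sum to at most $8^m$. Hence
\begin{equation}
\|Xv\|^{2m}\le\|u_0\|\le8^m\max_{m\le t<2m}\|u_t\| .
\end{equation}
All operators in $u_t$ act on at most $bk$ photons, where $b=5D^2$. Equation~\eqref{eq:sector} gives $\|Y\|_{bk}\le(k+1)2^{(b+1)k/2}\le C^m$. Maximizing over $v$, passing to the limit and using Eq.~\eqref{eq:subg}, we obtain
\begin{equation}
\nn_k(X)^{2m}\le C^m\max_{m\le t<2m}\nn_{bk}(X)^{2m-t}\,k^{t/2}.
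\end{equation}
For $s_k=\max\{1,\nn_k(X)/\sqrt k\}$, this implies $s_k^2\le Cs_{bk}$. Iterating $j$ times gives $s_k\le C(s_{b^jk})^{2^{-j}}$. As $s_k$ grows at most polynomially in $k$, the last factor tends to one. This proves Eq.~\eqref{eq:sqrt}.

\vspace{0.5em}
\emph{Step 2: double commutators are null.} ---
Let $A$ be one of the operators $X(\theta)=e^{i\theta N}Xe^{-i\theta N}$, or $q$ or $p$ of an input mode. Each of these satisfies Eqs.~\eqref{eq:nil} and~\eqref{eq:sqrt}. Let $Z$ be a polynomial of degree at most $2D$. Then $\ad_A^m(Z)=0$, where now $m=2D^2+1$.

Take $k\ge m$ and $k'=(D+1)k$. Put $A'=\Pi_{k'}A\Pi_{k'}$ and $Z'=\Pi_{k'}Z\Pi_{k'}$. For unit vectors $u,v$ with at most $k$ photons, define
\begin{equation}
g(t)=\langle u|e^{itA'}Z'e^{-itA'}|v\rangle .
\end{equation}
For $j\le k$, the cutoff does not affect the derivative $g^{(j)}(0)=i^j\langle u|\ad_A^j(Z)|v\rangle$. The Taylor polynomial $P$ of $g$ of order $k$ therefore has degree below $m$.

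We have $|g|\le\|Z'\|$ and $|g^{(k+1)}|\le(2\|A'\|)^{k+1}\|Z'\|$. By Taylor's theorem, $|P(t)|\le2\|Z'\|$ for $|t|\le\tau=k/(2e\|A'\|)$. Markov's inequality for polynomials gives $|P'(0)|\le2m^2\|Z'\|/\tau$, that is,
\begin{equation}
\|\Pi_k[A,Z]\Pi_k\|\le\frac{4em^2}{k}\|A\|_{k'}\|Z\|_{k'} .
\end{equation}
The commutator raises the photon number by at most $3D$. So, for a large enough integer $C$,
\begin{equation}
\nn_k([A,Z])\le Ck^{-1/2}\,\nn_{Ck}(Z).
\end{equation}
Applying this twice to three operators of the above kind gives $\nn_k([A_1,[A_2,A_3]])\le Ck^{-1/2}$. The left side is nondecreasing in $k$, so it vanishes for all $k$.

\vspace{0.5em}
\emph{Step 3: the limit is Gaussian.} ---
Write $X=\sum_{|j|\le D}X_j$, where $X_j$ changes the photon number by $j$ and $X_j^\dagger=X_{-j}$. Each $X_j$ is a fixed linear combination of the $X(\theta)$ at $2D+1$ angles. Hence every $[X_i,[X_j,X_l]]$ is null, and it remains null after multiplication on either side by any of these components.

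Put $X_-=\sum_{j<0}X_j$ and $Z=[X_-,X]$, and decompose $Z=\sum_lZ_l$ in the same way. For $l<0$ we have $Z_l\Omega=0$. For $l=0$ we have $Z_0\Omega=c\,\Omega$, with $c=\langle X^2\rangle-\langle X\rangle^2$. For $l>0$, both $Z_l$ and $Z_l^\dagger$ are sums of commutators $[X_i,X_j]$, so their commutator is null. Since $Z_l^\dagger\Omega=0$,
\begin{equation}
\|Z_l\Omega\|^2=\langle[Z_l^\dagger,Z_l]\rangle\to0 .
\end{equation}
Thus $Z\Omega=c\,\Omega+o(1)$, and $[Z,X]$ is null. Using $X\Omega=\langle X\rangle\Omega+X_-^\dagger\Omega$ and $X_-\Omega=0$, we find
\begin{align}
\langle X^{t+1}\rangle&=\langle X\rangle\langle X^t\rangle+\langle[X_-,X^t]\rangle\nonumber\\
&=\langle X\rangle\langle X^t\rangle+t\,c\,\langle X^{t-1}\rangle+o(1).
\end{align}
In the limit this is the moment recursion of a Gaussian distribution, which is determined by its moments. Every quadrature of $\rho$ is therefore Gaussian, and so is $\rho$. This proves (a).

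\vspace{0.5em}
\emph{Step 4: the nonlinear phase gate.} ---
Suppose that a sequence of networks implements the gate in (b). The gate fixes the vacuum, so Steps 1 and 2 apply with $r=q$. Second moments are bounded on all inputs with at most two photons, so the output means converge. By polarization,
\begin{equation}
\langle0|X|1\rangle\to1/\sqrt2,\qquad\langle1|X|2\rangle\to e^{i\varphi},
\end{equation}
with the ancillas in the vacuum. For the input mode $a$, the operator $[[X,a^\dagger],a^\dagger]$ is null by Step 2. On the other hand,
\begin{equation}
\big\langle a\,[[X,a^\dagger],a^\dagger]\big\rangle=\sqrt2\,\langle1|X|2\rangle-2\langle0|X|1\rangle
\end{equation}
tends to $\sqrt2(e^{i\varphi}-1)$. Hence $e^{i\varphi}=1$.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Potential applications}

The classification gives an exact form to the unification proposed in Ref.~\cite{Yu}. A qubit network of any size and depth, in a dual-rail or finite-energy GKP encoding, is a channel on a finite-dimensional subspace of the modes. Six hidden layers of any non-polynomial activation reproduce it to any accuracy, together with its encoding and decoding. The same holds for a CV network of any depth. All non-polynomial activations thus define one class of shallow networks, and this class contains both architectures.

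Polynomial activations lie outside this class. At bounded depth they cannot even prepare the code states of either encoding to arbitrary accuracy. The conversion between the two standard nonlinearities is therefore one-sided. Two Kerr layers reach the cubic phase gate, whereas the cubic depth of a Kerr gate must diverge as the error vanishes. The growing depth of decompositions such as that of Ref.~\cite{Sefi} cannot be removed by adding ancillas or squeezing.

The class of a proposed device depends only on the mean output fields of the gate and its inverse for coherent inputs. For a lossless single-mode element that conserves photon number, any departure from Gaussian behavior places it in the universal class, however weak that departure is.

\section{Challenges and Future Directions}

Like its classical counterpart, Theorem~\ref{thm:main} is a statement about expressive power. Our construction gives no useful bound on width or squeezing. It assumes noiseless gates and does not address training. Quantitative trade-offs among these resources are needed before it can guide an experiment.

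We have not shown that six layers are necessary, and we use both $\Phi$ and $\Phi^\dagger$. The least universal depth, and whether the inverse can be avoided at bounded depth, remain open. For polynomial activations, Theorem~\ref{thm:gauss} gives no rate at which the depth of single-photon preparation must grow. The lower bounds also do not cover photon counting, postselection or non-polynomial feedforward, so measurement-induced networks call for a separate classification.

In summary, non-Gaussianity alone does not decide the power of a shallow optical network. A finite-energy activation gives universality at depth six if it is not polynomial, and at no fixed depth if it is.

\end{document}
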